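\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\bd}{\bar\delta}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\noindent
{\LARGE\bf Complete symmetry group\\ and B\"acklund transformations\\[.5ex] of multidimensional Burgers system\par}

\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{0.92\textwidth}{\small
We describe all local differential relations between generic solutions of the Burgers system
in every space dimension $n\geqslant2$.
A differential substitution of any order that maps the system to itself, invertible or not,
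either returns a fixed solution or is a point transformation from an explicit Lie group~$G$.
The same group exhausts the auto-B\"acklund transformations, with finitely or infinitely many pseudopotentials,
and there are no superposition formulas.
The group~$G$ has two components for even~$n$ and is connected for odd~$n$.
All generalized symmetries of the system, as well as all its nonlocal symmetries that obey a differential constraint,
reduce to Lie symmetries.
Finally, no B\"acklund transformation relates the system to a linear one.
The proofs rest on the irreducibility of the linearized system over a skew field of pseudodifferential operators.
\par\vspace{5mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Burgers system in space dimension~$n$,
\begin{gather}\label{eq:B}
u_t+(u\cdot\nabla)u-\Delta u=0,\qquad u=(u^1,\dots,u^n)\tr,\quad x=(x^1,\dots,x^n)\tr,
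\end{gather}
goes back to Cole~\cite{cole}.
The Hopf--Cole transformation $u=-2\nabla\phi/\phi$ \cite{cole,hopf}
expresses its irrotational solutions via solutions of the heat equation.
For $n=1$ these are all solutions, and the symmetry structure is accordingly rich.
The point symmetry group of the Burgers equation was described in~\cite{kova},
and its infinite-dimensional algebra of generalized symmetries in~\cite{popo}.

For $n=2$, the maximal Lie invariance algebra of~\eqref{eq:B} was computed in~\cite{tami}.
Kontogiorgis, Popovych and Sophocleous \cite[Theorem~1]{kont} proved that the complete point symmetry group
is generated by the flows of this algebra and one reflection.
Their proof uses the fact that a point symmetry induces an automorphism of the Lie invariance algebra,
and so it does not cover noninvertible or nonlocal transformations.
The closest later result that we know of concerns the scalar equation $u_t+uu_x=u_{yy}$.
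It is shown in~\cite{vane} that its generalized symmetries are equivalent to Lie ones,
and it is noted there that first-order substitutions preserving the independent variables
do not map it to linear second-order evolution equations.
Higher symmetries of the Navier--Stokes equations were computed in~\cite{gusy}.
Auto-B\"acklund transformations of Hopf--Cole type have also been proposed for~\eqref{eq:B}, see, e.g.,~\cite{wang}.
Such substitutions impose a condition on the vorticity, which we write down in Section~\ref{sec:Group}.

In this paper we extend \cite[Theorem~1]{kont} to all $n\geqslant2$ and remove the assumption that the transformation is a point one.
The new independent and dependent variables may involve derivatives of any order, pseudopotentials
and several solutions at once. They may also be given only implicitly, by differential relations.
We prove that this freedom yields no new transformations.
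In particular, we give a precise form to, and a proof of, the remark in~\cite{kont}
that the system~\eqref{eq:B} as a whole cannot be linearized.

Several ideas are borrowed.
The language of coverings is that of~\cite{kras},
and the analysis of symbols of Fr\'echet derivatives is in the spirit of the symmetry approach~\cite{mikh}.
Our obstruction lives on the three-wave resonance set, as do the obstructions of Zakharov and Schulman~\cite{zakh}.
The main theorem is an analogue of geometric triviality for ordinary differential equations~\cite{nagl},
where linearization is also an established tool~\cite{devi}.

The setting and the main theorem are presented in Section~\ref{sec:Group}.
In Section~\ref{sec:Symbols} we derive the resonance condition,
and in Section~\ref{sec:Irred} we use it to prove that the linearized system is irreducible.
The main theorem is proved in Section~\ref{sec:Proof}
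and is applied to differential substitutions, B\"acklund transformations and point symmetries in Section~\ref{sec:Cor}.
Section~\ref{sec:Sym} deals with generalized and nonlocal symmetries, and Section~\ref{sec:Lin} with linearization.
The scope of the results is discussed in Section~\ref{sec:Concl}.

\section{Coverings and complete symmetry group}\label{sec:Group}

Unless otherwise stated, $n\geqslant2$.
We sum over repeated indices $i,j\in\{1,\dots,n\}$ and $\mu\in\{0,\dots,n\}$, and we set $x^0=t$.
For a column~$w$, the symbol $\nabla w$ denotes its Jacobi matrix~$(w^i_j)$.

Let $G$ be the group of the transformations
\begin{gather}\label{eq:G}
\begin{split}
&\tilde t=\frac{\kappa_1t+\kappa_2}{\kappa_3t+\kappa_4},\qquad
\tilde x=\frac{Ox}{\kappa_3t+\kappa_4}+\tilde t\,b_1+b_0,\\
&\tilde u=(\kappa_3t+\kappa_4)Ou-\kappa_3Ox+b_1,
\end{split}
\end{gather}
composed as rational maps, where $\kappa_1\kappa_4-\kappa_2\kappa_3=1$, $O\in{\rm O}(n)$ and $b_0,b_1\in\mathbb R^n$.
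A direct substitution shows that they preserve~\eqref{eq:B}.
For $n=2$ this is the group found in~\cite{kont}.
Its Lie algebra~$\mathfrak g$ consists of the vector fields
\begin{gather}\label{eq:g}
c\p_t+\chi\cdot\p_x+\big(\chi_t+Ru-\tfrac12c_tu\big)\cdot\p_u,\qquad \chi=\tfrac12c_tx+Rx+\chi^0,
\end{gather}
where $c=c(t)$ and $\chi^0=\chi^0(t)$ satisfy $c_{ttt}=0$ and $\chi^0_{tt}=0$, and $R$ is a constant antisymmetric matrix.

By a \emph{diffiety} we mean an open subset~$\mathcal Y$ of a space with coordinates $y^0,\dots,y^n$ and $z^1,z^2,\dots$
(at most countably many), equipped with commuting vector fields
\[
\hat\D_\mu=\p_{y^\mu}+\sum_k\zeta^k_\mu\p_{z^k}.
\]
A smooth function locally depends on finitely many coordinates.
Infinite prolongations of regular systems of differential equations in $n+1$ independent variables
are locally of this form, and so are their coverings~\cite{kras}.
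A \emph{first integral} is a function annihilated by all~$\hat\D_\mu$.
A \emph{contact form} is a one-form annihilating all~$\hat\D_\mu$.
Total differential operators act on contact forms via Lie derivatives.

Let $t$ and $x$ be functions on~$\mathcal Y$ with $\det(\hat\D_\mu x^{\mu'})\ne0$.
The combinations $\D_t$, $\D_1$, \dots, $\D_n$ of the fields~$\hat\D_\mu$ that are dual to $t,x^1,\dots,x^n$ commute.
We denote their action by subscripts and put $\D=(\D_1,\dots,\D_n)\tr$ and $\Delta=\D_i\D_i$.
The map
\[
\delta f=\mathrm df-f_t\,\mathrm dt-f_i\,\mathrm dx^i
\]
is a derivation with values in contact forms, and it commutes with $\D_t$ and~$\D_i$.

A \emph{solution on~$\mathcal Y$} is a tuple $\mathbf u=(t,x,u)$ of smooth functions,
with $(t,x)$ as above, for which~\eqref{eq:B} holds in these total derivatives.
Thus, it is a differential substitution that maps solutions of~$\mathcal Y$ to solutions of~\eqref{eq:B}.
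Its contact forms $\omega=\delta u$ satisfy the linearized system
\begin{gather}\label{eq:Lin}
\omega_t=\mathsf H\omega,\qquad \mathsf H:=\mathsf h-A,\quad \mathsf h:=\Delta-u\cdot\D,\quad A:=\nabla u.
\end{gather}
We also put $\mathsf L:=\D_t-\mathsf h$.
Each solution on~$\mathcal Y$ has its own independent variables and total derivatives.
The objects attached to a second solution $\tilde{\mathbf u}=(T,X,U)$ are marked with tildes.

A solution is \emph{generic} if the forms $\D^\alpha\omega^i$, $\alpha\in\mathbb N_0^n$, are linearly independent at each point.
In other words, $u$ obeys no differential constraints except the consequences of~\eqref{eq:B}.
Solutions $\mathbf u_1,\dots,\mathbf u_k$ are \emph{jointly generic}
if the union of the corresponding families of forms is linearly independent at each point.
We say that $\tilde{\mathbf u}$ is \emph{coupled} with $\mathbf u_1,\dots,\mathbf u_k$ at a point if near this point
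\begin{gather}\label{eq:Coupling}
\mathsf a\,\tilde\omega=\mathsf b_1\omega_1+\dots+\mathsf b_k\omega_k
\end{gather}
for some rows $\mathsf a,\mathsf b_1,\dots,\mathsf b_k$ of total differential operators,
and the right-hand side is nonzero at the point.
This only requires that the variation of~$\tilde{\mathbf u}$ is not entirely unrelated to those of $\mathbf u_1,\dots,\mathbf u_k$.

\begin{theorem}\label{thm:Main}
Let $n\geqslant2$, and let $\mathbf u_1,\dots,\mathbf u_k$ be jointly generic solutions of the Burgers system~\eqref{eq:B} on a diffiety~$\mathcal Y$.
If a solution~$\tilde{\mathbf u}$ on~$\mathcal Y$ is coupled with them at a point,
then near this point $\tilde{\mathbf u}$ is the image of one of $\mathbf u_1,\dots,\mathbf u_k$
under a transformation~\eqref{eq:G} whose parameters are first integrals.
\end{theorem}

Neither the condition $n\geqslant2$ nor the genericity can be dropped.
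Indeed, if $u$ solves~\eqref{eq:B} and $\mathsf L\phi=0$, then $u-2\nabla\phi/\phi$ solves~\eqref{eq:B} if and only if $(A-A\tr)\nabla\phi=0$.
Taking $\phi=u^1$, we get a non-point substitution that acts on irrotational solutions, and hence on all solutions if $n=1$.

\section{Symbol calculus and resonance condition}\label{sec:Symbols}

We fix a point of~$\mathcal Y$ and replace smooth functions by their Taylor series at this point.
Let $\F$ be the field of fractions of the ring of real formal power series, each involving finitely many coordinates.
A sum of squares of nonzero elements of~$\F$ is nonzero.
Therefore, $|\xi|^2=\xi_i\xi_i$ is irreducible in $\F[\xi]$, $\xi=(\xi_1,\dots,\xi_n)\tr$,
and $|v|^2\ne0$ for every nonzero $v\in\F(\xi)^n$.
The contact forms with coefficients in~$\F$ constitute a left module~$\mathcal C$
over the Noetherian ring~$\mathcal A$ of total differential operators with coefficients in~$\F$.
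Until the end of the proof of Proposition~\ref{pro:Core} we use only these formal objects.

Fix a generic solution~$\mathbf u$, and let $\mathcal D=\F[\D_1,\dots,\D_n]\subset\mathcal A$.
The $\mathcal A$-module~$M$ generated by $\omega^1,\dots,\omega^n$ is free over~$\mathcal D$ with this basis,
and~\eqref{eq:Lin} is its set of defining relations.

Denote by~$\Psi$ the ring of formal series $\mathsf P=\sum_{k\leqslant r}p_k(\xi)$,
where $p_k\in\F(\xi)$ is homogeneous of degree~$k$, with the product
\[
\mathsf P\circ\mathsf P'=\sum_\alpha\frac1{\alpha!}\,\p_\xi^\alpha\mathsf P\;\D^\alpha\mathsf P'.
\]
When applied to a symbol, the operators $\D_t$, $\D_i$ and~$\mathsf L$ act on its coefficients.
The \emph{order} of a series or of a matrix of series is the degree of its highest nonzero term, which we call the \emph{leading term}.
Leading terms of scalar series multiply, and so $\Psi$ is a skew field.
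It contains~$\mathcal D$, with $\D_i$ identified with~$\xi_i$, and thus it contains the Ore skew field of fractions of~$\mathcal D$.
Hence $\Psi$ is flat over~$\mathcal D$ \cite[Chapter~2]{mcco}.

Consider the left $\Psi$-vector space $\bar{\mathcal C}=\Psi\otimes_{\mathcal D}\mathcal C$, on which $\D_t$ acts by the Leibniz rule.
By flatness, $\omega^1,\dots,\omega^n$ are linearly independent in~$\bar{\mathcal C}$. We denote their span by~$\Psi\omega$.
Let $\bd\colon\F\to\bar{\mathcal C}$ be induced by~$\delta$.
Treating~$\xi$ as a constant parameter, we extend it to a derivation
$\bd\colon\F(\xi)\to\F(\xi)\otimes_\F\bar{\mathcal C}$ that commutes with $\D_t$, $\D_i$ and~$\p_\xi$.
We call $f\in\F(\xi)$ \emph{inert} if $\bd f=0$.
Inert elements form a subfield that is stable under these three kinds of derivations.
Since $\D_i$ is invertible in~$\Psi$, an element $f\in\F$ is inert as soon as all~$f_i$ are.

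Let $\pi\colon\bar{\mathcal C}\to\Psi$ be a $\Psi$-linear map.
We write its values as series in a second variable~$\eta$ and extend it $\F(\xi)$-linearly to $\F(\xi)\otimes_\F\bar{\mathcal C}$.
The terms of the resulting series belong to $\F(\xi)\otimes_\F\F(\eta)$, so their denominators are of the form $q_1(\xi)q_2(\eta)$.
As $n\geqslant2$, the polynomial $\xi\cdot\eta$ is irreducible and divides no such product.
Hence these terms can be restricted to the \emph{resonance quadric} $\xi\cdot\eta=0$,
which is the set where $|\xi+\eta|^2=|\xi|^2+|\eta|^2$.

\begin{lemma}\label{lem:Res}
Let $\vartheta\in\F(\xi)\otimes_\F\bar{\mathcal C}$.

{\rm(i)} If $\xi\cdot\D\vartheta=0$, then $\vartheta=0$. In particular, $f\in\F(\xi)$ is inert if $\xi\cdot\D f$ is.

{\rm(ii)} If $\pi(\xi\cdot\D\vartheta)$ is of order at most~$s$ in~$\eta$, then its term of degree~$s$ vanishes on the resonance quadric.
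\end{lemma}

\begin{proof}
If $\pi\vartheta\ne0$ has the leading term~$\sigma$, then $\pi(\xi\cdot\D\vartheta)$ has the leading term $(\xi\cdot\eta)\sigma$.
This gives~(ii). It also gives~(i), because $\vartheta\ne0$ implies $\pi\vartheta\ne0$ for some~$\pi$.
\end{proof}

For each $a\in\mathbb R^n$ we choose a map~$\pi_a$ with $\pi_a\omega=a$. Then
\begin{gather*}
\pi_a\bd u=a,\qquad \pi_a\bd A=a\eta\tr,\qquad \pi_a\bd u_t=|\eta|^2a+\cdots,\qquad \pi_a(\mathsf P\omega)=\mathsf P(\eta)a,
\end{gather*}
where dots stand for lower terms.
The identities obtained below from Lemma~\ref{lem:Res}(ii) are linear in~$a$, so $a$ may then be allowed to depend on~$\xi$ and~$\eta$.
An identity on the quadric that is linear in~$\eta$ holds for all~$\eta$ in the hyperplane $\xi^\perp\subset\F(\xi)^n$.
We write $\p_\eta:=\eta\cdot\p_\xi$ for the derivative with respect to~$\xi$ along~$\eta$.

Let $\mathsf P=p+q+\cdots$ be a matrix over~$\Psi$ with $n$ columns, where $p$ and~$q$ are of degrees $r$ and $r-1$.
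The product formula gives
\begin{gather}\label{eq:Comm}
\begin{split}
\mathsf P_t+\mathsf P\circ\mathsf H-\mathsf h\circ\mathsf P={}&-2\xi\cdot\D p\\
&+\big(-2\xi\cdot\D q+\mathsf Lp-(A\tr\xi)\cdot\p_\xi p-pA\big)+\cdots,
\end{split}
\end{gather}
where the two displayed terms are of degrees $r+1$ and~$r$.

\section{Irreducibility of linearized system}\label{sec:Irred}

\begin{proposition}\label{pro:Irred}
The only $\D_t$-invariant $\Psi$-subspaces of~$\Psi\omega$ are $\{0\}$ and~$\Psi\omega$.
\end{proposition}

\begin{proof}
Suppose that there is an invariant subspace of dimension~$k$, $0<k<n$.
Gaussian elimination with pivots of maximal order produces its basis~$\mathsf P\omega$,
where $\mathsf P=p+q+\cdots$ is a $k\times n$ matrix of order zero, $k$ of whose columns form the identity matrix.
The invariance means that
\[
\mathsf P_t+\mathsf P\circ\mathsf H-\mathsf h\circ\mathsf P=\mathsf K\circ\mathsf P
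\]
for some $k\times k$ matrix~$\mathsf K$.
The distinguished columns show that $\mathsf K$ is a submatrix of $-\mathsf P\circ A$, and thus $\ord\mathsf K\leqslant0$.
By~\eqref{eq:Comm} we have $\xi\cdot\D p=0$, and $p$ is inert.

There is a column $w\ne0$ with $pw=0$ each of whose entries is $0$, $1$ or an entry of~$-p$.
It is inert, and $\xi\cdot\D w=0$.
Let $v\tr\ne0$ and~$q_1$ be the first rows of~$p$ and~$q$.
We multiply the degree-zero part of the invariance condition by~$w$ from the right, which removes~$\mathsf K$, and obtain
\[
2\xi\cdot\D(q_1w)=(\mathsf Lv)\cdot w-\big((A\tr\xi)\cdot\p_\xi v\big)\cdot w-v\tr Aw.
\]
Now apply $\pi_a\bd$.
The first summand on the right gives $(a\cdot\D v)\cdot w$, which is of order at most zero in~$\eta$.
Lemma~\ref{lem:Res}(ii) with $s=1$ yields $(a\cdot\xi)(\p_\eta v\cdot w)+(a\cdot v)(\eta\cdot w)=0$ for all~$a$, that is,
\begin{gather}\label{eq:vw}
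(\p_\eta v\cdot w)\,\xi+(\eta\cdot w)\,v=0\quad\mbox{for all}\quad\eta\in\xi^\perp.
\end{gather}

If $w$ is proportional to~$\xi$, then $v\cdot\xi=0$ and hence $\p_\eta v\cdot\xi=-v\cdot\eta$.
Then~\eqref{eq:vw} shows that $v$ is orthogonal to~$\xi^\perp$ as well as to~$\xi$, which is impossible.
Otherwise $\eta\cdot w\ne0$ for some $\eta\in\xi^\perp$, and~\eqref{eq:vw} gives $v=f\xi$ with $f\ne0$.
In this case $\xi\cdot w=0$ and $\p_\eta v\cdot w=f\,\eta\cdot w$,
so~\eqref{eq:vw} becomes $2f(\eta\cdot w)\xi=0$. This is again a contradiction.
\end{proof}

\section{Computation of coupled solutions}\label{sec:Proof}

Let $\tilde{\mathbf u}=(T,X,U)$ be any solution, and let $\tilde M\subset\mathcal C$ be the $\mathcal A$-module generated by~$\tilde\omega$.
We put $\lambda:=T_t$ and $B:=\nabla X$.

\begin{proposition}\label{pro:Core}
If there is a nonzero $\mathcal A$-homomorphism~$h$ from a submodule $N\subset\tilde M$ to~$M$,
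then $\lambda\ne0$, the identities
\begin{gather}\label{eq:Det}
\begin{split}
&T_i=0,\qquad B\tr B=\lambda I,\qquad X_{ij}=0,\\
&2\lambda B_t=\lambda_tB,\qquad (\lambda^{-1}X_t)_t=0,\qquad \lambda U=X_t+Bu
\end{split}
\end{gather}
hold in~$\F$, and $\tilde\omega=\lambda^{-1}B\omega$ in~$\bar{\mathcal C}$.
\end{proposition}

\begin{proof}
\emph{Step 1: independent variables.}
We use the following standard fact \cite[Appendix~D]{hott}.
Over a filtered ring whose associated graded ring is commutative and Noetherian,
the radical $J(N')$ of the annihilator of $\gr N'$ does not depend on the good filtration of a finitely generated module~$N'$,
and $J(N')\subset J(N'')$ for each subquotient~$N''$ of~$N'$.

Filter~$\mathcal A$ by giving weight~1 to each~$\D_i$ and weight 1 or~2 to~$\D_t$. In both cases $\gr\mathcal A=\F[\tau,\xi]$.
The principal symbol of $\D_t-\mathsf H$ is $fI$, where $f=-|\xi|^2$ or $f=\tau-|\xi|^2$, respectively.
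Both polynomials are irreducible, and $\gr M=(\F[\tau,\xi]/(f))^n$.
Hence $J(M')=(f)$ for every nonzero submodule $M'\subset M$.
Since $h(N)$ is such a submodule and is also a subquotient of~$\tilde M$, we get $J(\tilde M)\subset(f)$.

For the first filtration, $J(\tilde M)$ contains~$|\tilde\xi|^2$,
where the linear form~$\tilde\xi_i$ in $(\tau,\xi)$ is the symbol of~$\tilde\D_i$.
Thus, $|\xi|^2=\rho|\tilde\xi|^2$ with $0\ne\rho\in\F$.
The coefficient of~$\tau^2$ in~$|\tilde\xi|^2$ is a sum of squares, so no~$\tilde\xi_i$ involves~$\tau$.
Therefore, the $\tilde\D_i$ and the~$\D_i$ have the same span.
It follows that $T_i=0$, $\lambda\ne0$, $\D=B\tr\tilde\D$ and $BB\tr=\rho I$.
Also $\lambda\tilde\D_t=\D_t-X_t\cdot\tilde\D$.
For the second filtration, $J(\tilde M)$ then contains $\tau-\lambda\rho^{-1}|\xi|^2$, which forces $\rho=\lambda$.

So $X_i\cdot X_j=\lambda\delta_{ij}$ with $\lambda_i=0$.
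The expression $X_{ki}\cdot X_j$ is symmetric in $(k,i)$ and antisymmetric in $(i,j)$, and hence it vanishes.
This proves the first line of~\eqref{eq:Det}. In particular, $T$ and~$X$ are inert.

\medskip\noindent\emph{Step 2: the intertwining operator.}
Define~$V$ by $\lambda U=X_t+BV$. Then
\[
\lambda(\tilde\D_t+U\cdot\tilde\D-\tilde\Delta)=\D_t+V\cdot\D-\Delta=:\mathsf L',
\]
and the Burgers system $\mathsf L'U=0$ takes the form
\begin{gather}\label{eq:V}
\mathsf L'V+RV+F=0,\qquad R:=2B^{-1}B_t-\lambda^{-1}\lambda_tI,\quad F:=\lambda B^{-1}(\lambda^{-1}X_t)_t.
\end{gather}
Here $R$ and~$F$ are inert, and $R$ is antisymmetric since $B\tr B=\lambda I$.
Hence $\nu:=\bd V$ satisfies
\[
\nu_t=\mathsf H'\nu,\qquad \mathsf H':=\Delta-V\cdot\D-A',\quad A':=\nabla V+R.
\]
The chain rule gives $\tilde\omega=\delta U-(\tilde\D_tU)\delta T-(\tilde\D_iU)\delta X^i$, and so $\tilde\omega=\lambda^{-1}B\nu$ in~$\bar{\mathcal C}$.
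As $\tilde\omega$ generates~$\tilde M$ over~$\mathcal D$, we have $\Psi\otimes_{\mathcal D}\tilde M=\Psi\nu$, a space of dimension at most~$n$.

The map~$h$ extends to a nonzero $\Psi$-linear map $\Psi\otimes_{\mathcal D}N\to\Psi\omega$ commuting with~$\D_t$.
It is onto by Proposition~\ref{pro:Irred}.
Counting dimensions, we see that it is an isomorphism $\Psi\nu\to\Psi\omega$.
Write $h(\nu)=\mathsf P\omega$. Then $\mathsf P\ne0$ and
\begin{gather}\label{eq:Int}
\mathsf P_t+\mathsf P\circ\mathsf H=\mathsf H'\circ\mathsf P.
\end{gather}

\medskip\noindent\emph{Step 3: the difference of velocities.}
Put $W:=V-u$ and $\theta:=\D_1^{-1}\bd W^1\in\bar{\mathcal C}$.
We claim that for any nonzero solution~$\mathsf P$ of~\eqref{eq:Int} and any entry~$f$ of its leading term~$p$,
\begin{gather}\label{eq:Grad}
\bd W=\D\theta,\qquad 2\bd f=f\theta.
\end{gather}
Indeed, \eqref{eq:Comm} and~\eqref{eq:Int} give $2\xi\cdot\D p=(\xi\cdot W)p$.
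Take a nonzero entry~$f$ and apply~$\bd$ to $2\xi\cdot\D f/f=\xi\cdot W$. We get
\[
\xi\cdot\D\big(2\bd f/f-\theta\big)=\xi\cdot\varkappa,\qquad \varkappa:=\bd W-\D\theta\in\bar{\mathcal C}^n,\quad \varkappa^1=0.
\]
Suppose that $\pi\varkappa\ne0$ for some~$\pi$, and let $e(\eta)$ be its leading term.
By Lemma~\ref{lem:Res}(ii), $\xi\cdot e(\eta)=0$ on the quadric, so $e(\eta)$ is proportional to~$\eta$.
Since $e^1=0$, we get $e=0$, which is absurd.
Thus, $\varkappa=0$, and Lemma~\ref{lem:Res}(i) completes the proof of~\eqref{eq:Grad}.

Now $\nu=\omega+\D\theta$, and therefore
\begin{gather}\label{eq:Curl}
\D_2\nu^1-\D_1\nu^2=\D_2\omega^1-\D_1\omega^2\ne0.
\end{gather}
The invariant subspace $\Psi\nu\cap\Psi\omega$ is thus nonzero, and Proposition~\ref{pro:Irred} gives $\Psi\nu=\Psi\omega$.
Hence $\theta=\mathsf S\omega$ for a row~$\mathsf S$ over~$\Psi$.
From now on we take $\mathsf P:=I+\D\circ\mathsf S$. It satisfies~\eqref{eq:Int} because $\nu=\mathsf P\omega$.

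\medskip\noindent\emph{Step 4: $W=0$.}
Substituting $\nu=\omega+\D\theta$ into $\nu_t=\mathsf H'\nu$ and using~\eqref{eq:Lin}, we find
\begin{gather}\label{eq:Theta}
-\D(\mathsf L'\theta)=\Omega\,\D\theta+(W\cdot\D)\omega+(A'-A)\omega,\qquad \Omega:=\nabla V-(\nabla V)\tr+R.
\end{gather}
The matrix~$\Omega$ is antisymmetric. It is nonzero, since $\bd$ maps its $(1,2)$-entry to~\eqref{eq:Curl}.
Hence $\Omega\xi$ is nonzero and orthogonal to~$\xi$.
As $\mathsf L'\theta\in\Psi\omega$, the equation~\eqref{eq:Theta} shows that the columns of the leading term of the operator
\[
\Omega\circ\D\circ\mathsf S+(W\cdot\D)I+A'-A
\]
are proportional to~$\xi$.

Suppose that $W\ne0$, and let the row~$\sigma$ be the leading term of~$\mathsf S$.
If $\ord\mathsf S>0$, then the leading term of the above operator is $\Omega\xi\sigma$.
If $\ord\mathsf S<0$ or $\mathsf S=0$, then it is $(\xi\cdot W)I$. Both are excluded.
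So $\ord\mathsf S=0$, and
\[
\Omega\xi\sigma+(\xi\cdot W)I=\xi\sigma'
\]
for some row~$\sigma'$. For $n\geqslant3$ this is impossible, since it makes the rank of $(\xi\cdot W)I$ at most two.

Let $n=2$. Then $\Omega=sJ$, where $0\ne s\in\F$ and $J$ is the rotation by the right angle.
Multiplying the last equality by $(J\xi)\tr$ from the left, we find~$\sigma$ and hence the leading term of~$\mathsf P$,
\[
p=\xi\sigma=-\frac{\xi\cdot W}s\,\frac{\xi(J\xi)\tr}{|\xi|^2}.
\]
The second equation of~\eqref{eq:Grad} now gives $2\bd(W^i/s)=(W^i/s)\theta$ for $i=1,2$, and consequently $W^2\bd W^1=W^1\bd W^2$.
By the first equation of~\eqref{eq:Grad}, this means $(W^2\D_1-W^1\D_2)\theta=0$.
The operator here is invertible in~$\Psi$, so $\theta=0$. This contradicts $\ord\mathsf S=0$.

Thus, $V=u$ in all cases, and~\eqref{eq:V} reduces to $Ru+F=0$.
Applying~$\bd$, we get $R\omega=0$. Hence $R=0$ and $F=0$, which completes the derivation of~\eqref{eq:Det}.
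\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose~$l$ such that the summand $\mathsf b_l\omega_l$ in~\eqref{eq:Coupling} is nonzero at the given point, and hence on a neighborhood of it.
Take Taylor series at any point of this neighborhood, and let $M_1,\dots,M_k$ be the modules generated by $\omega_1,\dots,\omega_k$.
Their sum is direct, and the projection of $\tilde M\cap(M_1\oplus\dots\oplus M_k)$ to~$M_l$ is nonzero.
By Proposition~\ref{pro:Core} with $\mathbf u=\mathbf u_l$, the identities~\eqref{eq:Det} hold for the Taylor series at each point.
So they hold for the smooth functions themselves.

It remains to integrate them.
The function~$\lambda$ vanishes nowhere, because $T_i=0$ and the Jacobian of $(T,X)$ is nonzero. Hence $\lambda>0$.
The matrix $O:=\lambda^{-1/2}B$ is orthogonal and consists of first integrals.
Differentiating $(\lambda^{-1}X_t)_t=0$ with respect to~$x$, we get $(\lambda^{-1/2})_{tt}=0$.
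Therefore, $\lambda^{-1/2}=\kappa_3t+\kappa_4$ with first integrals $\kappa_3$ and~$\kappa_4$.
Then
\[
\kappa_1:=\kappa_3T+\lambda^{1/2},\qquad \kappa_2:=\kappa_4T-t\lambda^{1/2}
\]
are first integrals as well, $\kappa_1\kappa_4-\kappa_2\kappa_3=1$, and $T$ is as in~\eqref{eq:G}.
The column $Y:=X-Bx$ satisfies $Y_i=0$ and $(\lambda^{-1}Y_t)_t=0$.
So $b_1:=\lambda^{-1}Y_t$ and $b_0:=Y-Tb_1$ consist of first integrals.
This gives the expression for~$X$ in~\eqref{eq:G}, and the last identity of~\eqref{eq:Det} gives that for~$U$.
\end{proof}

\section{Differential substitutions and B\"acklund transformations}\label{sec:Cor}

Let $\mathcal E_k$ be the infinite prolongation of $k$ copies of~\eqref{eq:B}
with common independent variables and with unknowns $u_{(1)},\dots,u_{(k)}$.
A solution on~$\mathcal E_1$ is a differential substitution of~\eqref{eq:B} into itself.
A solution on~$\mathcal E_k$ with $k\geqslant2$ is a candidate for a superposition formula.

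\begin{corollary}\label{cor:Sub}
Let $(T,X,U)$ be a solution on a connected open subset of~$\mathcal E_k$.
Then either locally $U=f(T,X)$ for a fixed solution~$f$ of~\eqref{eq:B},
or $(T,X,U)$ is the image of one of the tuples $(t,x,u_{(l)})$ under an element of~$G$.
\end{corollary}

\begin{proof}
The forms $\D^\alpha\omega^i_l$ constitute a basis of contact forms on~$\mathcal E_k$.
In particular, $\D_1$ acts injectively on contact forms, which implies that first integrals are locally constant.
Moreover, $(T,X,U)$ is coupled with the solutions $(t,x,u_{(l)})$ wherever $\tilde\omega\ne0$.
Near such a point, Theorem~\ref{thm:Main} gives the second alternative, and so
$\tilde\omega=(\kappa_3t+\kappa_4)O\omega_l$ and $T_t=(\kappa_3t+\kappa_4)^{-2}$.
Since $T_t$ is locally bounded, the open set where $\tilde\omega\ne0$ is also closed.
If it is the whole domain, then $l$ and the element of~$G$ are locally constant and hence constant.
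If it is empty, then $\mathrm dU$ is a combination of $\mathrm dT$ and~$\mathrm dX$, which gives the first alternative.
\end{proof}

\begin{corollary}\label{cor:BT}
Let each of $\mathbf u$ and~$\tilde{\mathbf u}$ be a generic solution on~$\mathcal Y$.
Suppose that some finite set of the forms $\D^\alpha\omega^i$ and $\tilde\D^\alpha\tilde\omega^i$ is linearly dependent at every point.
Then, near each point of a dense open subset of~$\mathcal Y$, the solution~$\tilde{\mathbf u}$ is the image of~$\mathbf u$
under a transformation~\eqref{eq:G} whose parameters are first integrals.
\end{corollary}

\begin{proof}
The rank of this set of forms is locally constant on a dense open subset.
Near each of its points there is a linear relation with smooth coefficients not all vanishing at the point.
As both solutions are generic, it is a coupling~\eqref{eq:Coupling}.
\end{proof}

The hypothesis of Corollary~\ref{cor:BT} says that the Cauchy data of~$\tilde{\mathbf u}$ cannot be chosen freely once $\mathbf u$ is given.
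This is the minimal requirement for an auto-B\"acklund transformation.
It holds locally for every such transformation with finitely many pseudopotentials,
since the contact forms then span a finite-dimensional space modulo the forms~$\D^\alpha\omega^i$.
It also holds, whatever the number of pseudopotentials, if $(T,X)=(t,x)$ and the derivatives of~$u$ and~$U$
satisfy at least one equation whose gradient with respect to the spatial derivatives, including those of order zero,
is nonzero after the elimination of time derivatives.

\begin{corollary}\label{cor:Point}
For every $n\geqslant2$, the complete point symmetry group of the Burgers system~\eqref{eq:B} is
\[
G\simeq\big(({\rm SL}(2,\mathbb R)\times{\rm O}(n))/\{\pm(I,I)\}\big)\ltimes\mathbb R^{2n}.
\]
It has two connected components if $n$ is even and is connected if $n$ is odd.
\end{corollary}

\begin{proof}
By the Cauchy--Kovalevskaya theorem with respect to~$x^1$, each finite jet from~$\mathcal E_1$ is a jet of a local solution,
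and the first jets of solutions are arbitrary.
Hence, over each point of its domain, a point symmetry prolongs to a solution on a nonempty open subset of~$\mathcal E_1$.
The first alternative of Corollary~\ref{cor:Sub} is excluded since $T$, $X$ and~$U$ are functionally independent.
Two tuples of parameters give the same transformation~\eqref{eq:G} only if they coincide or differ in the signs of all~$\kappa$'s and of~$O$.
Finally, $-(I,I)$ belongs to the identity component of ${\rm SL}(2,\mathbb R)\times{\rm O}(n)$ exactly when $n$ is even.
\end{proof}

For $n=2$, Corollary~\ref{cor:Point} is \cite[Theorem~1]{kont}. Its counterpart for $n=1$ is in~\cite{kova}.

\section{Generalized and nonlocal symmetries}\label{sec:Sym}

Let $\mathbf u$ be a generic solution on~$\mathcal Y$.
A column~$Q$ of smooth functions with $Q_t=\mathsf HQ$ is called a \emph{shadow} of a nonlocal symmetry~\cite{kras}.
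For $\mathcal Y=\mathcal E_1$ it is the characteristic of a generalized symmetry.
Some restriction on shadows is needed, because the general solution of the linearized system can be adjoined to~$\mathcal Y$ as new coordinates.
We call~$Q$ \emph{constrained} at a point if near this point $\mathsf a\,\delta Q=\mathsf b\,\omega$
for rows $\mathsf a$ and~$\mathsf b$ of differential operators in $\D_1,\dots,\D_n$, with $\mathsf a\ne0$ at the point.
Generalized symmetries are constrained everywhere.
Shadows in coverings with finitely many pseudopotentials are constrained on dense open subsets.

\begin{theorem}\label{thm:Sym}
Let $n\geqslant2$, and let a shadow~$Q$ be constrained at a point.
Then, on a dense open subset of a neighborhood of this point,
$Q$ is locally a linear combination of characteristics of the vector fields~\eqref{eq:g} whose coefficients are first integrals.
Every generalized symmetry of the Burgers system~\eqref{eq:B} is equivalent to a Lie symmetry from~$\mathfrak g$.
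\end{theorem}

We need an algebraic lemma.

\begin{lemma}\label{lem:Scalar}
Let $p$ be an $n\times n$ matrix over~$\F(\xi)$.
If $(a\cdot\xi)\p_\eta p+[p,a\eta\tr]$ is a scalar matrix on the resonance quadric for every~$a$, then $p$ is a scalar matrix.
\end{lemma}

\begin{proof}
For $a\in\xi^\perp$ the commutator is both scalar and traceless, and so it vanishes.
The matrices $a\eta\tr$ with $a,\eta\in\xi^\perp$ span all endomorphisms of~$\xi^\perp$, extended by zero on~$\xi$.
Hence $p=sI+s'\xi\xi\tr$ for some $s,s'\in\F(\xi)$.
For $a=\xi$ the matrix in question equals
$|\xi|^2\big((\p_\eta s)I+(\p_\eta s')\xi\xi\tr+s'\eta\xi\tr+2s'\xi\eta\tr\big)$.
It has $\xi$ as an eigenvector only if $s'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sym}]
We again work with Taylor series. The column $\nu:=\bd Q$ satisfies
$\nu_t=\mathsf H\nu-(Q\cdot\D+\nabla Q)\omega$.
Hence $\omega\mapsto\nu$ defines a $\Psi$-linear map $\Psi\omega\to\bar{\mathcal C}/\Psi\omega$ commuting with~$\D_t$.
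Its kernel is nonzero as $Q$ is constrained, and so the map is zero by Proposition~\ref{pro:Irred}.
Thus, $\nu=\mathsf P\omega$, where
\begin{gather}\label{eq:PQ}
\mathsf P_t+[\mathsf P,\mathsf H]=-(Q\cdot\D)I-\nabla Q.
\end{gather}
The left-hand side is~\eqref{eq:Comm} plus $A\circ\mathsf P$.

\medskip\noindent\emph{Step 1: the leading term.}
Suppose that $r:=\ord\mathsf P\geqslant2$.
The terms of degree $r+1$ in~\eqref{eq:PQ} give $\xi\cdot\D p=0$, so $p$ is inert.
The terms of degree~$r$ and Lemma~\ref{lem:Res}(ii) give $(a\cdot\xi)\p_\eta p+[p,a\eta\tr]=0$ on the quadric.
By Lemma~\ref{lem:Scalar}, $p=sI$, where $\p_\eta s=0$ for $\eta\in\xi^\perp$.
Together with the homogeneity of~$s$, this shows that $s^2/|\xi|^{2r}$ does not depend on~$\xi$.
Since $|\xi|^2$ is irreducible, $r=2m$ is even, and $s=c|\xi|^{2m}$ with $c\in\F$ and $c_i=0$.
If $\ord\mathsf P\leqslant1$ or $\mathsf P=0$, we put $c=0$ and $m=1$.

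In either case, $\mathsf P=c\mathsf H^m+\mathsf P'$, where $\mathsf P'=p'+q'+\cdots$ with $p'$ and~$q'$ of degrees $2m-1$ and $2m-2$.
Note that $\mathsf H^m=|\xi|^{2m}I-m|\xi|^{2m-2}(u\cdot\xi)I+\cdots$.
The terms of degrees $2m$ and $2m-1$ in~\eqref{eq:PQ} give
\begin{gather}
2\xi\cdot\D p'=c_t|\xi|^{2m}I,\label{eq:p1}\\
\begin{split}
2\xi\cdot\D q'={}&\mathsf Lp'-(A\tr\xi)\cdot\p_\xi p'+[A,p']\\
&-m|\xi|^{2m-2}\big((c_tu+cu_t)\cdot\xi\big)I+\delta_{m1}(Q\cdot\xi)I.
\end{split}\label{eq:q1}
\end{gather}
By~\eqref{eq:p1}, $p'$ is inert.
If $m\geqslant2$, then $\pi_a\bd$ maps the right-hand side of~\eqref{eq:q1} to a series with the leading term
$-mc|\xi|^{2m-2}|\eta|^2(a\cdot\xi)I$.
For $a\ne0$ it does not vanish on the quadric, contrary to Lemma~\ref{lem:Res}(ii). Hence $m=1$.

\medskip\noindent\emph{Step 2: the first-order term.}
Now $\bd(Q-cu_t)=\mathsf P'\omega$, and Lemma~\ref{lem:Res}(ii) applied to~\eqref{eq:q1} gives
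\[
(a\cdot\xi)\p_\eta p'+[p',a\eta\tr]=\big(\xi\tr p'(\eta)a\big)I
\]
on the quadric. By Lemma~\ref{lem:Scalar}, $p'=sI$, where $s$ is homogeneous of degree one and $\eta\cdot s'(\xi)=s(\eta)$ on the quadric.
Here $s'$ and~$s''$ denote the gradient and the Hessian matrix of~$s$.
By symmetry, also $\xi\cdot s'(\eta)=s(\xi)$.
The vector field $|\xi|^2\eta_i\,\p/\p\xi_i-|\eta|^2\xi_i\,\p/\p\eta_i$ is tangent to the quadric.
We apply it to the first of these identities and use the second one and the Euler identity $\xi\cdot s'(\xi)=s(\xi)$.
The result is $\eta\tr s''(\xi)\eta=0$ for $\eta\in\xi^\perp$.
Since also $s''(\xi)\xi=0$, we get $s''=0$, that is, $s=\chi\cdot\xi$ with an inert $\chi\in\F^n$.

The equation~\eqref{eq:p1} becomes $\chi^i_j+\chi^j_i=c_t\delta_{ij}$.
As $c_{ti}=0$, the symmetry argument used for~$X_{ij}$ in Section~\ref{sec:Proof} gives $\chi_{ij}=0$.
Hence $\nabla\chi=\frac12c_tI+R$, where $R$ is antisymmetric and $R_i=0$.

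\medskip\noindent\emph{Step 3: the remainder.}
Put $\varphi:=\chi_t+Ru-\frac12c_tu$ and $E:=Q-cu_t-A\chi+\varphi$.
Since $u_t$ and~$u_j$ satisfy the linearized system, we compute
\[
(\D_t-\mathsf H)(cu_t+A\chi)=c_tu_t+A\mathsf L\chi-c_t\Delta u=A\varphi,
\]
and therefore
\begin{gather}\label{eq:E}
(\D_t-\mathsf H)E=\mathsf L\varphi=\chi_{tt}+2R_tu.
\end{gather}
By construction, $\bd E=\mathsf E\omega$ with $\ord\mathsf E\leqslant0$. Let $e$ be the degree-zero term of~$\mathsf E$.
Applying~$\bd$ to~\eqref{eq:E} and collecting the terms of degree one, we obtain $2\xi\cdot\D e=(E\cdot\xi)I$.
Lemma~\ref{lem:Res}(ii) with $s=0$, applied to a diagonal entry, shows that $\xi\tr e(\eta)a=0$ on the quadric.
Hence $e=\xi\sigma$ for some row~$\sigma$.
Then the rank of $(E\cdot\xi)I=2\xi\,(\xi\cdot\D\sigma)$ is at most one, and so $E=0$.

Now~\eqref{eq:E} reads $\chi_{tt}+2R_tu=0$. Applying~$\bd$ gives $R_t=0$, whence $\chi_{tt}=0$ and $c_{ttt}=0$.
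Thus, $Q=cu_t+A\chi-\varphi$ is a combination of characteristics of the fields~\eqref{eq:g}
with coefficients in~$\F$ that are annihilated by all total derivatives.

\medskip\noindent\emph{Step 4: return to smooth functions.}
The characteristics of a basis of~$\mathfrak g$ are polynomials in $t$, $x$ and the~$\D^\alpha u$ that are linearly independent over~$\mathbb R$.
Hence some maximal minor of the matrix formed by their total derivatives is a nonzero polynomial.
As $\mathbf u$ is generic, this minor is nonzero on a dense open set.
There Cramer's rule represents the above coefficients as Taylor series of smooth functions, which are thus first integrals.

If $\mathcal Y$ is an open subset of~$\mathcal E_1$, then the coefficients are real numbers, by the argument in Corollary~\ref{cor:Sub}.
So the Taylor series of~$Q$ at every point is the characteristic of an element of~$\mathfrak g$, a polynomial of bounded degree.
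Therefore, $Q$ equals such a characteristic on each connected component of its domain.
\end{proof}

\section{Absence of linearization}\label{sec:Lin}

Consider a linear system of any order, with any number of unknowns and with $n+1$ independent variables~$y$.
Its parametric derivatives~$\phi^l$ satisfy equations of the form
\begin{gather}\label{eq:LinSys}
\hat\D_\mu\phi^l=\sum_mC^l_{\mu m}(y)\phi^m
\end{gather}
with finite sums.
A \emph{generic solution} of this system on~$\mathcal Y$ is a family of functions~$\phi^l$ satisfying~\eqref{eq:LinSys}
whose contact forms $\vartheta^l=\mathrm d\phi^l-(\hat\D_\mu\phi^l)\mathrm dy^\mu$ are linearly independent at each point.
There is no loss in identifying the variables~$y$ with those of~$\mathcal Y$, since finitely many coordinates can be changed locally.

\begin{theorem}\label{thm:Lin}
Let $n\geqslant2$, and let $\mathcal Y$ carry a generic solution~$\mathbf u$ of the Burgers system~\eqref{eq:B}
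and a generic solution of a linear system.
Then they are coupled at no point, that is, there is no relation $\mathsf b\,\omega=\sum_lf_l\vartheta^l$ with a finite sum and a nonzero left-hand side.
In particular, neither of these generic solutions can be obtained from the other by a differential substitution
or, more generally, by a B\"acklund transformation.
\end{theorem}

\begin{proof}
Suppose that such a relation holds near a point and that its left-hand side is nonzero at this point.
Take countably many copies $z_{(1)},z_{(2)},\dots$ of the coordinates~$z$, keeping the coordinates~$y$ common,
and let $\hat\D_\mu$ act on each copy as on~$z$.
Form $\F$, $\mathcal A$ and~$\mathcal C$ at the point all of whose copies coincide with the given one.
Then $\mathcal C=\bigoplus_k\mathcal C_k$, where the submodule~$\mathcal C_k$ is spanned by the contact forms of~$z_{(k)}$.
The $k$th copy~$\mathbf u_k$ of~$\mathbf u$ is a generic solution, and its module~$M_k$ lies in~$\mathcal C_k$.

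Let $\Lambda_k\subset\mathcal C_k$ be the submodule generated by the $k$th copies of the finitely many forms~$\vartheta^l$ in the relation.
Then $N_k:=M_k\cap\Lambda_k\ne\{0\}$.
We have $\hat\D_\mu\vartheta^l=\sum_mC^l_{\mu m}(y)\vartheta^m$, and these coefficients are the same for all copies.
Therefore, the $\F$-linear map $\vartheta^l_{(k)}\mapsto\vartheta^l_{(1)}$ restricts to an isomorphism of $\mathcal A$-modules
$\iota_k\colon\Lambda_k\to\Lambda_1$.

The module~$\Lambda_1$ is Noetherian, so the sum of its nonzero submodules $\iota_kN_k$ is not direct.
Take the least~$k$ for which $\iota_kN_k$ intersects $\iota_1N_1\oplus\dots\oplus\iota_{k-1}N_{k-1}$ nontrivially.
Projecting the intersection to a suitable summand, we obtain a nonzero homomorphism from a submodule of~$M_k$ to~$M_m$ for some $m<k$.
By Proposition~\ref{pro:Core}, $\omega_k=\lambda^{-1}B\omega_m\ne0$ in the space~$\bar{\mathcal C}$ constructed for~$\mathbf u_m$.
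This is impossible, since the two sides belong to different summands of $\bar{\mathcal C}=\bigoplus_k\Psi\otimes_{\mathcal D}\mathcal C_k$.
\end{proof}

\section{Conclusion}\label{sec:Concl}

For $n\geqslant2$, the group~$G$ accounts for every local differential relation between generic solutions of the Burgers system,
and its Lie algebra accounts for every constrained solution of the linearized system.
All the proofs rely on Lemma~\ref{lem:Res}.
It has no counterpart for $n=1$, where $\xi\cdot\eta$ is a product of a function of~$\xi$ and a function of~$\eta$.
For $n\geqslant2$ it gives no obstruction on irrotational flows, because two gradient modes interact with a coefficient proportional to $\xi\cdot\eta$.
This agrees with the existence of the Hopf--Cole transformation in exactly these situations.

Our results are local and concern generic solutions.
They do not restrict the hidden symmetries or the linearizability of submodels, of which many examples are given in~\cite{kont}.
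The problem of finding further reductions of~\eqref{eq:B} to single equations, posed there for $n=2$, is not solved here.
The resonance condition may be useful for it, since such reductions correspond to solutions along which the linearized system becomes reducible.

\end{document}
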